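\documentclass[a4paper,12pt,oneside]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainclassification}{Classification}
\renewcommand{\themainclassification}{\Alph{mainclassification}}
\newtheorem{maintheorem}[mainclassification]{Theorem}
\renewcommand{\themaintheorem}{\Alph{mainclassification}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
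\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ov}{\overline}

\title{A classification of\\polyharmonic Maa\ss{} forms\\via multiplicities and a Cauchy integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\small\noindent
\textbf{Abstract:}
Alfes-Neumann, Burban, and Raum showed that the Harish-Chandra modules generated by polyharmonic weak Maa\ss{} forms of integral weight fall into ten cases, and that every case occurs. We give short, elementary proofs of both statements. Such a module is determined by the weight of the form and its $K$-type multiplicities, and these can change at no more than two places, by at most one at each. This replaces the use of quiver representations. The ten cases are then realized, in all weights and depths, by the even and odd terms of five chains of $\xi$-preimages. One absolutely convergent Cauchy integral produces these chains and replaces the use of spectral families.
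\\[.3\baselineskip]
\textsf{\textbf{polyharmonic Maa\ss{} forms}} \ {\tiny$\blacksquare$}\
\textsf{\textbf{Harish-Chandra modules}} \ {\tiny$\blacksquare$}\
\textsf{\textbf{$\xi$-operator}}
\\[.2\baselineskip]
\textsf{\textbf{MSC Primary: 11F37, 17B10}} \ {\tiny$\blacksquare$}\
\textsf{\textbf{MSC Secondary: 11F12, 11F70}}
\end{abstract}

\section*{Introduction}

Polyharmonic weak Maa\ss{} forms are modular functions of at most exponential growth that are killed by some power of the Laplace operator. The logarithmic term in Kronecker's limit formula is the oldest example, and systematic accounts are due to Lagarias--Rhoades~\cite{LR} and Matsusaka~\cite{Mat}. In weight~$k$ the relevant operators are
\begin{gather*}
  \rmL_k=-2iy^2\partial_{\ov\tau},\qquad
  \rmR_k=2i\partial_\tau+ky^{-1},\qquad
  \Delta_k=-\rmR_{k-2}\rmL_k .
\end{gather*}
We drop the subscripts when the weight is clear. A form~$f$ has \emph{exact depth~$d$} if $\Delta^{d+1}f=0\ne\Delta^d f$.

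The pullback of~$f$ to~$\SL(\RR)$ generates a Harish-Chandra module~$M(f)$. For $d=0$, Bringmann and Kudla~\cite{BK} found nine possibilities for it and gave an example of each. Alfes-Neumann, Burban, and Raum~\cite{ABR} settled the case of arbitrary depth. The purpose of this note is to prove their two main results by simpler means. No result of~\cite{ABR} enters the proofs.

\subsection*{The classification}

Let~$\mu_n$ be the dimension of the weight-$n$ subspace of~$M(f)$. The labels below are those of~\cite{BK,ABR}.

\begin{mainclassification}\label{main:classification}
Every polyharmonic weak Maa\ss{} form~$f$ of weight~$k\in\ZZ$ and exact depth~$d$ belongs to exactly one of the following ten cases. If $d=0$, the column $\rmL^k\Delta^{d-1}f$ is to be ignored and Case~IIId is absent.
\begin{center}\upshape
\begin{tabular}{@{}lcccl@{}}
\toprule
$k<1$ & & $\rmL\Delta^d f$ & $\rmR^{1-k}\Delta^d f$ & $(\mu_{k-2},\mu_k,\mu_{2-k})$\\
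\midrule
Ia & & $=0$ & $=0$ & $(d,d+1,d)$\\
Ib & & $=0$ & $\ne0$ & $(d,d+1,d+1)$\\
Ic & & $\ne0$ & $=0$ & $(d+1,d+1,d)$\\
Id & & $\ne0$ & $\ne0$ & $(d+1,d+1,d+1)$\\
\midrule
$k=1$ & & $\rmL\Delta^d f$ & & $(\mu_{-1},\mu_1)$\\
\midrule
IIa & & $=0$ & & $(d,d+1)$\\
IIb & & $\ne0$ & & $(d+1,d+1)$\\
\midrule
$k>1$ & $\rmL^k\Delta^{d-1}f$ & $\rmL\Delta^d f$ & $\rmL^k\Delta^d f$ & $(\mu_{-k},\mu_{k-2},\mu_k)$\\
\midrule
IIIa & $\ne0$ & $=0$ & $=0$ & $(d,d,d+1)$\\
IIIb & $\ne0$ & $\ne0$ & $=0$ & $(d,d+1,d+1)$\\
IIIc & $\ne0$ & $\ne0$ & $\ne0$ & $(d+1,d+1,d+1)$\\
IIId & $=0$ & $=0$ & $=0$ & $(d-1,d,d+1)$\\
\bottomrule
\end{tabular}
\end{center}
Two forms of weight~$k$ generate isomorphic modules if and only if they have the same exact depth and belong to the same case. The module~$M(f)$ has a unique maximal submodule, and hence is indecomposable.
\end{mainclassification}

The proof in~\cite{ABR} passes through equivalences with representations of the Gelfand quiver and the two-cyclic quiver, and then uses the classification of lattices over a nodal order. Cyclic representations of the Gelfand quiver have since been revisited by Burban and Gnedin~\cite{BG}. We return instead to the computation of Bringmann--Kudla, and carry it out over a polynomial ring~$\CC[T]$, where~$T$ is a shifted Casimir operator. Every weight space is a cyclic $\CC[T]$-module. For three particular weights this observation also appears in the proof of cyclicity in~\cite{ABR}. It turns out that comparing the lengths of neighboring weight spaces already gives the whole classification.

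\subsection*{The explicit realization}

Write~$\rho_m$ for the $m$-th symmetric power of the standard representation of~$\SL(\ZZ)$.

\begin{maintheorem}\label{main:realization}
Let $k\in\ZZ$ and $d\ge0$. Each case of Classification~\ref{main:classification} that is listed for~$k$ contains a polyharmonic weak Maa\ss{} form of weight~$k$ and exact depth~$d$, where $d\ge1$ in Case~IIId.

In Cases~Ia and~IIIb it can be chosen as a form for~$\rho_m$ with $m=|k-1|-1$. In the other cases it can be chosen scalar-valued, for~$\SL(\ZZ)$ if~$k$ is even and for~$\Gamma(12)$ if~$k$ is odd.
\end{maintheorem}

The realizations in~\cite{ABR} are built from Taylor coefficients of Poincar\'e series, Eisenstein series, and incoherent Eisenstein series, partly beyond their range of convergence. The vector-valued ones need in addition a theory of weight shifts. We start from five elementary harmonic forms of weight at most~$1$ and repeatedly take preimages under the operator~$\xi$ of Bruinier--Funke. Each of the five resulting chains alternates between two cases:
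\begin{gather*}
  \text{Ia and IIIb},\qquad \text{Ib and IIIc},\qquad \text{Ic and IIId},\qquad
  \text{Id and IIIa},\qquad \text{IIa and IIb}.
\end{gather*}
All preimages are given by one integral formula, which we verify directly.

The ingredients of this construction have a history. Bruinier and Funke~\cite{BF} proved that~$\xi$ is surjective in the harmonic setting by means of Serre duality, and Westerholt-Raum~\cite{WR} extended their method to Siegel modular forms. Chains of $\xi$-preimages occur in~\cite{LR,Mat}, and Matsusaka deduced from Poincar\'e series that~$\xi$ is surjective on scalar-valued polyharmonic weak Maa\ss{} forms of even weight and level one. Our integral kernel is a weighted Cauchy kernel of the kind familiar from the $\ov\partial$-equation~\cite{BA}. In the theory of automorphic forms such kernels go back to Petersson~\cite{Pet} and Bers~\cite{Bers}. The five initial forms are among the examples of~\cite{BK}.

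\begin{mainremark}
Our realizations are iterated integrals. We do not express them in terms of spectral families, and we do not reprove the auxiliary theorem on weight shifts in~\cite{ABR}, which is of independent interest.
\end{mainremark}

\subsection*{Structure of the paper}

Section~\ref{sec:classification} fixes notation and proves Classification~\ref{main:classification}. In Section~\ref{sec:preimages} we construct $\xi$-preimages, and in Section~\ref{sec:realizations} we deduce Theorem~\ref{main:realization}.

\section{From polyharmonic Maa\ss{} forms to Harish-Chandra modules}
\label{sec:classification}

\subsection{Polyharmonic Maa\ss{} forms}

We write $\tau=x+iy$ and $z=u+iv$ for points of the upper half-plane~$\HS$. For $\gamma\in\SL(\RR)$ let $J(\gamma,\tau)$ be the usual factor of automorphy, and put $(f|_n\gamma)(\tau)=J(\gamma,\tau)^{-n}f(\gamma\tau)$. The operators~$\rmL$ and~$\rmR$ change the weight by~$-2$ and~$+2$, commute with the slash action, and satisfy
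\begin{gather}\label{eq:laplace}
  \rmR_{n-2}\rmL_n=-\Delta_n,\qquad \rmL_{n+2}\rmR_n=-\Delta_n-n .
\end{gather}

\begin{definition}
Let $\rho:\Gamma\to\mathrm{GL}_p(\CC)$ be a representation of a subgroup $\Gamma\subseteq\SL(\ZZ)$ of finite index. The space~$\cA_n(\rho)$ consists of the smooth functions $f:\HS\to\CC^p$ such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $f|_n\gamma=\rho(\gamma)f$ for all $\gamma\in\Gamma$;
\item there is $b\in\RR$ with $\|(f|_n\sigma)(\tau)\|\ll e^{by}$ as $y\to\infty$ for each $\sigma\in\SL(\ZZ)$, uniformly for~$x$ in bounded sets.
\end{enumerate}
A \emph{polyharmonic weak Maa\ss{} form} of weight~$n$ for~$\rho$ is an element of~$\cA_n(\rho)$ that is annihilated by a power of~$\Delta_n$.
\end{definition}

\subsection{Harish-Chandra modules}

Let $K=\mathrm{SO}_2(\RR)$. A function~$f$ of weight~$n$ pulls back to the function $\gamma\mapsto(f|_n\gamma)(i)$ on~$\SL(\RR)$, which has $K$-type~$n$. Under this pullback the standard basis $H,X,Y$ of~$\mathfrak{sl}_2(\CC)$ acts on~$f$ by $n,\rmR_n,\rmL_n$; see~\cite[Section~3]{BK}. We may therefore regard~$M(f)$ as the smallest subspace of $\bigoplus_{n\in\ZZ}C^\infty(\HS,\CC^p)$ that contains~$f$, placed in its weight, and is stable under~$\rmL$ and~$\rmR$.

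Fix a form~$f$ of weight~$k$ and exact depth~$d$. Define an operator~$T$ by
\begin{gather*}
  T=\Delta_n-c_n\quad\text{in weight }n,\qquad
  c_n=\tfrac14(n-k)(n+k-2).
\end{gather*}
In weight~$k$ we have $T=\Delta_k$. Since $c_n-c_{n-2}=n-2$, the relations~\eqref{eq:laplace} say that the two round trips between the weights $n-2$ and~$n$ are given by the same expression:
\begin{gather}\label{eq:roundtrip}
  \rmR\rmL=-(T+c_n)\ \text{ in weight }n,\qquad
  \rmL\rmR=-(T+c_n)\ \text{ in weight }n-2 .
\end{gather}
From $\rmR(\rmL\rmR)=(\rmR\rmL)\rmR$ and $\rmL(\rmR\rmL)=(\rmL\rmR)\rmL$ we see that~$T$ commutes with~$\rmR$ and~$\rmL$.

For $r\ge0$ put $f_{k+2r}=\rmR^rf$ and $f_{k-2r}=\rmL^rf$. From now on $n\equiv k\pmod 2$. Call the pair $\{n-2,n\}$ a \emph{wall} if $c_n=0$. The walls are thus $\{k-2,k\}$ and $\{-k,2-k\}$.

\begin{proposition}\label{prop:module}
We have $M(f)=\bigoplus_n\CC[T]f_n$, and~$\mu_n$ is the least $r\ge0$ with $T^rf_n=0$. In particular $\mu_k=d+1$. Moreover:
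\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item\label{it:determined} The weight~$k$ and the numbers~$\mu_n$ determine~$M(f)$ up to isomorphism.
\item\label{it:drop} Let $\{\alpha,\beta\}=\{n-2,n\}$, where~$\alpha$ is closer to~$k$ than~$\beta$. If this pair is a wall, then $\mu_\beta\in\{\mu_\alpha-1,\mu_\alpha\}$. Otherwise $\mu_\beta=\mu_\alpha$.
\item\label{it:local} The module~$M(f)$ has a unique maximal submodule.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\alpha,\beta$ as in~\ref{it:drop}. By the definition of the~$f_n$ and by~\eqref{eq:roundtrip}, the two Maa\ss{} operators between these weights are the $\CC[T]$-linear maps with
\begin{gather}\label{eq:action}
  f_\alpha\longmapsto f_\beta,\qquad f_\beta\longmapsto-(T+c_n)f_\alpha .
\end{gather}
Hence $\bigoplus_n\CC[T]f_n$ is stable under~$\rmL$ and~$\rmR$. It equals~$M(f)$, because~$T$ preserves every submodule by~\eqref{eq:roundtrip}. As $T^{d+1}f=0$, the operator~$T$ is nilpotent on~$M(f)$. So $\CC[T]f_n\cong\CC[T]/(T^{\mu_n})$, which gives the description of~$\mu_n$. The formulas~\eqref{eq:action} describe the action on the basis $T^rf_n$, $0\le r<\mu_n$, in terms of~$k$ and the~$\mu_n$ alone. This is~\ref{it:determined}.

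The first map in~\eqref{eq:action} shows that $\mu_\beta\le\mu_\alpha$, and the second that $T^{\mu_\beta}(T+c_n)f_\alpha=0$. If $c_n\ne0$, then $T+c_n$ is invertible on~$M(f)$, and so $\mu_\alpha\le\mu_\beta$. If $c_n=0$, we get $\mu_\alpha\le\mu_\beta+1$. This is~\ref{it:drop}.

Finally, a submodule that contains $P(T)f$ for a polynomial~$P$ with $P(0)\ne0$ also contains~$f$. The weight-$k$ part of any proper submodule therefore lies in $T\CC[T]f$. So the sum of all proper submodules does not contain~$f$, and~\ref{it:local} follows.
\end{proof}

\subsection{Classification by multiplicities}

\begin{proof}[Proof of Classification~\ref{main:classification}]
Start at $\mu_k=d+1$ and move away from~$k$ in either direction. By Proposition~\ref{prop:module}\,\ref{it:drop} the multiplicity changes only at a wall, where it may drop by one.

If $k<1$, there is one wall on each side of~$k$. The multiplicities are constant on each of the ranges $n\le k-2$, $k\le n\le-k$, and $n\ge2-k$, and we have $\mu_{k-2},\mu_{2-k}\in\{d,d+1\}$. These are Cases~Ia--d.

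If $k=1$, the only wall is $\{-1,1\}$, and $\mu_{-1}\in\{d,d+1\}$. These are Cases~IIa--b.

If $k>1$, both walls lie below~$k$. The multiplicities are constant on each of the ranges $n\le-k$, $2-k\le n\le k-2$, and $n\ge k$, and we have $\mu_{k-2}\in\{d,d+1\}$ and $\mu_{-k}\in\{\mu_{k-2}-1,\mu_{k-2}\}$. These are Cases~IIIa--d. The last one requires $d\ge1$, as $\mu_{-k}\ge0$.

The vanishing conditions in the table follow, since $\mu_n\le r$ is equivalent to $T^rf_n=0$, and
\begin{gather*}
  T^rf_{k-2}=\rmL\Delta^rf,\qquad
  T^rf_{2-k}=\rmR^{1-k}\Delta^rf\ \ (k<1),\qquad
  T^rf_{-k}=\rmL^k\Delta^rf\ \ (k>1).
\end{gather*}
For fixed~$k$, the depth and the case determine all~$\mu_n$ and are determined by them. Parts~\ref{it:determined} and~\ref{it:local} of Proposition~\ref{prop:module} now give the remaining assertions.
\end{proof}

\begin{remark}
The quiver representation attached to~$f$ in~\cite{ABR} can be read off from~\eqref{eq:action}. With $t=-T$, its spaces are the $\CC[t]/(t^{\mu_n})$ for the weights~$n$ in the last column of the table. Arrows pointing away from the weight~$k$ are the projections, and the opposite arrows are multiplication by~$t$. In the order of the table, these are the cyclic representations labeled GIa, GIc, GId, GIb, CIa, CIb, and GIIa--d there.
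\end{remark}

\section{Construction of \texorpdfstring{$\xi$}{xi}-preimages}
\label{sec:preimages}

\subsection{Commutation relations}

For~$f$ of weight~$n$ we consider $f^*=y^n\ov f$ as a function of weight~$-n$, and set $\xi f=(\rmL f)^*$, which has weight $2-n$. Directly from the definitions we have
\begin{gather}\label{eq:star}
  f^{**}=f,\qquad (\rmL f)^*=\rmR f^*,\qquad (\rmR f)^*=\rmL f^*,\qquad
  \xi^2=\rmR\rmL=-\Delta .
\end{gather}
Also $(f|_n\gamma)^*=f^*|_{-n}\gamma$. Thus~$*$ maps~$\cA_n(\rho)$ to~$\cA_{-n}(\rho)$ if~$\rho$ is \emph{real}, that is, given by real matrices.

\subsection{A covariant Cauchy integral}

Let~$\delta$ be the hyperbolic distance on~$\HS$. For an integer~$n$ and a function $F:\HS\to\CC^p$ put
\begin{gather*}
  (S_nF)(\tau)=\frac1{2\pi i}\int_\HS Q_n(\tau,z)\,F(z)\,\frac{\rmd u\,\rmd v}{v^2},
  \qquad
  Q_n(\tau,z)=\frac1{z-\tau}\Big(\frac{z-\ov z}{\tau-\ov z}\Big)^{n-1}.
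\end{gather*}
We use the classical solution of the $\ov\partial$-equation~\cite[Theorem~1.2.2]{Hor}: if $\phi\in C_c^\infty(\CC)$, then the function $\tau\mapsto\int_\CC\phi(z)(z-\tau)^{-1}\,\rmd u\,\rmd v$ is smooth, and its $\ov\tau$-derivative is~$-\pi\phi$.

\begin{lemma}\label{la:cauchy}
Let $a\ge0$ and $n>2a+2$. Suppose that~$F$ is smooth and that $v^{n/2-1}\|F(z)\|\ll e^{a\delta(z,i)}$ on~$\HS$. Then the integral $S_nF$ converges absolutely, and:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item\label{it:bound} $y^{n/2}\|(S_nF)(\tau)\|\ll e^{a\delta(\tau,i)}$ on~$\HS$;
\item\label{it:covariant} $(S_nF)|_n\gamma=S_n(F|_{n-2}\gamma)$ for all $\gamma\in\SL(\RR)$;
\item\label{it:inverse} $S_nF$ is smooth and $\rmL_nS_nF=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinate $w=(z-\tau)/(z-\ov\tau)$ on the unit disc, with area measure~$\rmd A$. We have $1-|w|^2=4yv/|z-\ov\tau|^2$ and
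\begin{gather*}
  y^{n/2}v^{1-n/2}|Q_n(\tau,z)|=\frac{(1-|w|^2)^{n/2}}{2|w|},\qquad
  \frac{\rmd u\,\rmd v}{v^2}=\frac{4\,\rmd A}{(1-|w|^2)^2},\\
  e^{\delta(z,\tau)}=\frac{1+|w|}{1-|w|}\le\frac4{1-|w|^2}.
\end{gather*}
Together with $\delta(z,i)\le\delta(z,\tau)+\delta(\tau,i)$ this gives
\begin{gather*}
  y^{n/2}\int_\HS|Q_n(\tau,z)|\,\|F(z)\|\,\frac{\rmd u\,\rmd v}{v^2}
  \ll e^{a\delta(\tau,i)}\int_{|w|<1}(1-|w|^2)^{n/2-a-2}\,\frac{\rmd A}{|w|}.
\end{gather*}
The last integral is finite because $n>2a+2$. This proves convergence and~\ref{it:bound}.

The identity $\gamma z-\gamma\tau=(z-\tau)/(J(\gamma,z)J(\gamma,\tau))$, applied to the three differences in~$Q_n$, yields
\begin{gather*}
  Q_n(\gamma\tau,\gamma z)=J(\gamma,\tau)^nJ(\gamma,z)^{2-n}Q_n(\tau,z).
\end{gather*}
Substituting~$\gamma z$ for~$z$ in the integral gives~\ref{it:covariant}.

For~\ref{it:inverse}, fix a closed disc $D\subset\HS$ with center~$\tau_0$, and $\chi\in C_c^\infty(\HS)$ that equals~$1$ on a neighborhood of~$D$. Write
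\begin{gather*}
  Q_n(\tau,z)=\frac{\chi(z)}{z-\tau}+Q'(\tau,z).
\end{gather*}
The poles at $\tau=z$ cancel, so~$Q'$ is continuous on $D\times\HS$ and holomorphic in~$\tau$. It is bounded for~$z$ in the support of~$\chi$, and elsewhere it is $O(|Q_n(\tau_0,z)|)$ uniformly in $\tau\in D$. By dominated convergence and Morera's theorem, its contribution to $S_nF$ is holomorphic in the interior of~$D$. The first term contributes $\frac1{2\pi i}$ times the classical integral with $\phi=\chi Fv^{-2}$. Hence $S_nF$ is smooth in the interior of~$D$, and there $\partial_{\ov\tau}S_nF=\frac i2y^{-2}F$. This is the claim.
\end{proof}

\subsection{Preimages of modular functions}

We say that~$\rho$ has \emph{polynomial growth} if $\|\rho(\gamma)\|\ll e^{a\delta(\gamma i,i)}$ on~$\Gamma$ for some $a\ge0$. The squares of the entries of~$\gamma$ add up to $2\cosh\delta(\gamma i,i)$, so this holds whenever the entries of~$\rho(\gamma)$ are polynomials in those of~$\gamma$. To apply Lemma~\ref{la:cauchy} we multiply by a power of the cusp form~$\eta^{24}$, where~$\eta$ is Dedekind's function. This raises the weight and removes the exponential growth at the same time.

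\begin{theorem}\label{thm:preimage}
Let~$\rho$ be real and of polynomial growth, let $k\in\ZZ$, and let $g\in\cA_{2-k}(\rho)$. For every sufficiently large integer~$N$, the function
\begin{gather*}
  f=\eta^{-24N}\,S_{k+12N}\big(\eta^{24N}g^*\big)
\end{gather*}
lies in~$\cA_k(\rho)$ and satisfies $\xi f=g$.
\end{theorem}

\begin{proof}
Let~$a$ be an exponent for the growth of~$\rho$. Put $n=k+12N$ and $F=\eta^{24N}g^*\in\cA_{n-2}(\rho)$, and take~$N$ so large that $n>2a+2$ and that~$F$ decays exponentially at all cusps. For $\sigma\in\SL(\ZZ)$, bounded~$x$, and $y\ge\frac12$ we have
\begin{gather}\label{eq:distance}
  e^{\delta(\sigma\tau,i)}\ll e^{\delta(\tau,i)}\le(1+|\tau|^2)/y\ll y .
\end{gather}
Let~$\cF$ be a finite union of $\SL(\ZZ)$-translates of the standard fundamental domain with $\Gamma\cF=\HS$, and put $\Phi(z)=v^{n/2-1}\|F(z)\|$. The decay of~$F$ and~\eqref{eq:distance} give $\Phi(z)\ll e^{-a\delta(z,i)}$ on~$\cF$. For $z\in\cF$ and $\gamma\in\Gamma$, the triangle inequality then shows that
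\begin{gather*}
  \Phi(\gamma z)\le\|\rho(\gamma)\|\,\Phi(z)
  \ll e^{a\delta(\gamma i,i)-a\delta(\gamma z,\gamma i)}
  \le e^{a\delta(\gamma z,i)} .
\end{gather*}
So Lemma~\ref{la:cauchy} applies to~$F$.

Since~$\eta$ is holomorphic and has no zeros on~$\HS$, part~\ref{it:inverse} shows that~$f$ is smooth with $\rmL f=g^*$, that is, $\xi f=g$. Part~\ref{it:covariant} gives $f|_k\gamma=\rho(\gamma)f$ for $\gamma\in\Gamma$. By part~\ref{it:bound} and~\eqref{eq:distance}, we have $\|f|_k\sigma\|\ll y^{a-n/2}e^{2\pi Ny}$ for each $\sigma\in\SL(\ZZ)$, as $y\to\infty$ with~$x$ bounded.
\end{proof}

\section{Modular realizations}
\label{sec:realizations}

\subsection{Chains of preimages}

Let~$\rho$ be real and of polynomial growth, and let $g_0\in\cA_\kappa(\rho)$ be a nonzero harmonic form of weight $\kappa\le1$. Theorem~\ref{thm:preimage} produces a chain
\begin{gather*}
  \cdots\xrightarrow{\ \xi\ }g_3\xrightarrow{\ \xi\ }g_2\xrightarrow{\ \xi\ }g_1\xrightarrow{\ \xi\ }g_0,
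  \qquad g_{2r}\in\cA_\kappa(\rho),\quad g_{2r+1}\in\cA_{2-\kappa}(\rho).
\end{gather*}

\begin{proposition}\label{prop:chain}
For $r\ge0$, the form~$g_{2r}$ has exact depth~$r$ and belongs to the same case as~$g_0$. The case and the exact depth of~$g_{2r+1}$ are as follows.
\begin{center}\upshape
\begin{tabular}{@{}lccccc@{}}
\toprule
case of $g_0$ & Ia & Ib & Ic & Id & IIa\\
\midrule
case of $g_{2r+1}$ & IIIb & IIIc & IIId & IIIa & IIb\\
exact depth of $g_{2r+1}$ & $r$ & $r$ & $r+1$ & $r+1$ & $r$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
By~\eqref{eq:star} we have $\Delta^rg_{2r}=\pm g_0$. In weights at most~$1$, the case of a form of exact depth~$r$ depends only on its image under~$\Delta^r$. This proves the first claim.

Now put $f=g_{2r+1}$ and $k=2-\kappa$. Again by~\eqref{eq:star},
\begin{gather*}
  (\rmL\Delta^rf)^*=\pm g_0\ne0,\qquad
  \Delta^{r+1}f=\pm(\rmL g_0)^*,\qquad
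  (\rmL^k\Delta^rf)^*=\pm\rmR^{1-\kappa}g_0 .
\end{gather*}
Suppose that $\rmL g_0=0$. Then~$f$ has exact depth~$r$, and $\rmL\Delta^rf\ne0$. For $\kappa=1$ this is Case~IIb. For $\kappa<1$ it is Case~IIIb if $\rmR^{1-\kappa}g_0=0$, and Case~IIIc otherwise.

Suppose that $\rmL g_0\ne0$ and $\kappa<1$. Then $\Delta^{r+1}f\ne0$ and $(\rmL\Delta^{r+1}f)^*=\pm\Delta g_0=0$, so~$f$ has exact depth $r+1$. It belongs to Case~IIId if $\rmR^{1-\kappa}g_0=0$, and to Case~IIIa otherwise.
\end{proof}

To prove Theorem~\ref{main:realization}, it remains to exhibit a harmonic form~$g_0$ in each of Cases~Ia--d for every weight $\kappa=-m\le0$, and in Case~IIa for $\kappa=1$. We also need a form of depth~$0$ in Case~IIIa, which Proposition~\ref{prop:chain} does not supply.

We use Bol's identity $\rmR_{-m}^{m+1}=(2i\partial_\tau)^{m+1}$ on holomorphic functions~\cite{Bol}, and the following scalar-valued, weakly holomorphic form of weight~$\kappa$:
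\begin{gather*}
  h=j\cdot\big(E_4E_6\,\eta^{-24}\big)^{-\kappa/2}\quad(\kappa\text{ even}),\qquad
  h=j\cdot\eta^{2\kappa}\quad(\kappa\text{ odd}).
\end{gather*}
Here~$j$ is the modular invariant and $E_4,E_6$ are the holomorphic Eisenstein series. The form~$h$ is modular for~$\SL(\ZZ)$ in the first case and for~$\Gamma(12)$ in the second, and it has a pole at~$\infty$.

\subsection{Cases Ia and IIIb}

Take $g_0=(\tau^m,\ldots,\tau,1)^{\mathrm t}$. Each component of $g_0|_{-m}\gamma$ is a polynomial in~$\tau$ of degree at most~$m$. Hence $g_0|_{-m}\gamma=\rho_m(\gamma)g_0$ for a real matrix~$\rho_m(\gamma)$ whose entries are polynomials in those of~$\gamma$. This is the $m$-th symmetric power representation. We have $\rmL g_0=0$, and $\rmR^{m+1}g_0=0$ by Bol's identity. So $g_0\in\cA_{-m}(\rho_m)$ belongs to Case~Ia.

\subsection{Cases Ib and IIIc}

Take $g_0=h$, so that $\rmL g_0=0$. Being periodic and nonconstant, $h$ is not a polynomial. Bol's identity gives $\rmR^{m+1}h\ne0$, and~$g_0$ belongs to Case~Ib.

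\subsection{Cases Ic and IIId}

Take $g_0=\widetilde h:=(\rmR^mh)^*$, which up to a scalar is the flip of~$h$ from~\cite{BK}. It is modular of weight~$-m$. Applying~$\rmR^m$ to the Fourier expansions of~$h$ at the cusps shows that it grows at most exponentially. By~\eqref{eq:star} and Bol's identity,
\begin{gather*}
  \xi\widetilde h=\rmR^{m+1}h=(2i\partial_\tau)^{m+1}h
\end{gather*}
is nonzero and holomorphic. Thus $\rmL\widetilde h\ne0$ and $\Delta\widetilde h=-\xi^2\widetilde h=0$. Further, $(\rmR^{m+1}\widetilde h)^*=\rmL^{m+1}\rmR^mh$ lies in the weight space of~$M(h)$ of weight $-m-2$. By Proposition~\ref{prop:module} this space is $\CC[T]\,\rmL h=0$. So~$g_0$ belongs to Case~Ic.

\subsection{Cases Id and IIIa}

Take $g_0=h+\widetilde h$. It is harmonic, with $\rmL g_0=\rmL\widetilde h\ne0$ and $\rmR^{m+1}g_0=\rmR^{m+1}h\ne0$, so it belongs to Case~Id. The nonzero weakly holomorphic form $\xi g_0=\rmR^{m+1}h$ of weight $m+2$ realizes Case~IIIa in depth~$0$.

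\subsection{Cases IIa and IIb}

Take $g_0=h$ with $\kappa=1$. It is holomorphic and therefore belongs to Case~IIa. This completes the proof of Theorem~\ref{main:realization}.\qed

\begin{example}
The chain for Cases~Ia and~IIIb with $m=0$ may be started with
\begin{gather*}
  g_0=1,\qquad g_1=\tfrac\pi3E_2-y^{-1},\qquad g_2=-\log\big(y|\eta|^4\big),
\end{gather*}
where~$E_2$ is the quasimodular Eisenstein series with constant term~$1$; compare~\cite{LR}. Proposition~\ref{prop:chain} places Kronecker's function~$g_2$ in Case~Ia with exact depth~$1$. Its module has multiplicity~$2$ in weight~$0$ and multiplicity~$1$ in every other even weight, in agreement with~\cite{BK}.
\end{example}

\begin{remark}
Vector-valued forms cannot be avoided in Cases~Ia and~IIIb when $m>0$. For a scalar-valued~$f$ of exact depth~$d$ in one of these cases, Bol's identity shows that $\Delta^df$, respectively $\xi\Delta^df$, is a nonzero polynomial in~$\tau$ that is modular of weight~$-m$. It is periodic, hence constant, which forces $m=0$. In depth~$0$ this observation is due to Schulze-Pillot~\cite{SP}; see also~\cite{BK}.
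\end{remark}

\end{document}
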